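\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{rmk}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp blow-up rate, profiles and blow-up sets\\ for weakly superlinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the nonnegative solutions of $u_t-\Delta u=Ku\log^p(a+u)1_\omega$ that blow up at a finite time $T$, in a bounded domain $\Omega\subset\R^N$ with Dirichlet conditions. No symmetry, monotonicity or convexity is assumed. For $1<p<2$, Le Balc'h and Souplet proved that $\log(u/\dist(x,\partial\Omega))$ lies between two unspecified multiples of $V(t)=[(p-1)K(T-t)]^{-1/(p-1)}$.

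For every $p>1$, we show that $e^{-V(t)}\|u(t)\|_\infty$ lies asymptotically between $1$ and $e^{N/(2p)}$, and that the upper constant is optimal. This rate is attained on a fixed compact set $S\subset\omega$. For $p<2$ we obtain two-term expansions of $\log u$, the first of which is uniform up to the boundary. For $p=2$ we prove that $(T-t)\log u$ converges, and we determine the limit and the blow-up set in terms of $S$. When $\omega=\Omega$, the blow-up set is exactly the geodesic $\pi/\sqrt K$-neighborhood of $S$. This answers a question of Le Balc'h and Souplet and gives the exact range of $K$ for which blow-up is always global. For $p>2$ the blow-up set is $S$. An application to blow-up controllability of the linear heat equation is included.
\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\partial_tu-\Delta u=f(u)1_\omega&\text{in }(0,T)\times\Omega,\\
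u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega,
\end{array}
\right.
\qquad f(u)=Ku\log^p(a+u),
\end{equation}
under the assumptions
\begin{equation}\label{hyp}
\begin{gathered}
p>1,\quad K>0,\quad a\ge1,\quad 0\le u_0\in L^\infty(\Omega),\\
\omega\subset\Omega\ \text{ are bounded $C^2$ domains of $\R^N$, $N\ge1$.}
\end{gathered}
\end{equation}
The two boundaries may touch, and $\omega=\Omega$ is allowed. We write $T$ for the maximal existence time and $\delta(x)=\dist(x,\partial\Omega)$. If $T<\infty$, the blow-up set $B(u_0)$ consists of the points $x\in\Ob$ such that $u$ is unbounded in every neighborhood of $(T,x)$. Blow-up is called global if $B(u_0)=\Ob$.

For power nonlinearities, blow-up typically takes place on small sets, and it is well understood since the work of Friedman and McLeod \cite{FML} and of Giga and Kohn \cite{GK85,GK89}; see \cite{QS}. Problem \eqref{eq} behaves differently. For $\omega=\Omega$, Lacey \cite{Lac} found that blow-up is global if $p<2$ and occurs on a set of positive measure if $p=2$. His argument needs a monotonicity property in time, as explained in \cite{LBS,QS26}. Galaktionov and V\'azquez \cite{GV93,GV96} then showed that radial solutions are governed by a Hamilton--Jacobi equation and obtained their asymptotics, with a $\cos^2$ profile when $p=2$; see also \cite{SGKM}. A description of regional blow-up without symmetry is known for the porous medium equation $u_t=\Delta u^m+u^m$ \cite{CPE}.

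To our knowledge, the best results on general solutions of \eqref{eq} are those of Le Balc'h and Souplet \cite{LBS}. For $1<p<2$ and $T<\infty$, their Theorem~1 states that
\begin{equation}\label{LBS}
c\exp\bigl[c(T-t)^{-1/(p-1)}\bigr]\le\frac{u(t,x)}{\delta(x)}\le C\exp\bigl[C(T-t)^{-1/(p-1)}\bigr]
\quad\text{in }(T/2,T)\times\Omega
\end{equation}
for some $c,C>0$. For $p=2$ they prove the upper bound, and the lower bound in a ball which may move with time. They also show that $B(u_0)$ contains a ball, lies within distance $C_0K^{-1/2}$ of $\omega$, and equals $\Ob$ for small $K$.

Estimate \eqref{LBS} determines $\log\|u(t)\|_\infty$ up to a bounded factor. Our aim is to determine $\|u(t)\|_\infty$ itself up to an explicit bounded factor, and then to find the profile and the blow-up set, under the sole assumptions \eqref{hyp}.

\subsection{Blow-up rate, profiles and blow-up sets}

Set
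\[
\beta=\frac1{p-1},\qquad V(t)=\Bigl(\frac{\beta}{K(T-t)}\Bigr)^{\beta},
\]
so that $V'=KV^p$. For $D\in\{\omega,\Omega\}$, let $d_D(x,x')$ be the geodesic distance in $\overline D$, that is, the infimum of the lengths of the curves joining $x$ to $x'$ in $\overline D$. The first theorem covers the whole range $p>1$.

\begin{tm}\label{T1}
Assume \eqref{hyp} and $T<\infty$.
\begin{itemize}
\item[(i)] We have
\[
1\le\liminf_{t\to T}e^{-V(t)}\|u(t)\|_\infty\le\limsup_{t\to T}e^{-V(t)}\|u(t)\|_\infty\le e^{N/(2p)}.
\]
\item[(ii)] There exist a nonempty compact set $S\subset\omega$ and $c>0$ such that $u(t,\cdot)\ge ce^{V(t)}$ on $S$ for all $t$ close to $T$, whereas $e^{-V(t)}u(t,\cdot)\to0$ locally uniformly in $\Ob\setminus S$.
\item[(iii)] The constant $e^{N/(2p)}$ is optimal. If $\omega=\Omega$ is a ball centered at $0$ and $u_0$ is radial nonincreasing, then $S=\{0\}$ and, locally uniformly for $y\in\R^N$,
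\[
\lim_{t\to T}e^{-V(t)}u\bigl(t,y\sqrt{T-t}\bigr)=\exp\Bigl(\frac N{2p}-\frac{\beta|y|^2}4\Bigr).
\]
\end{itemize}
\end{tm}

We call $S$ the \emph{core} of the solution. For $p<2$, estimate \eqref{LBS} is replaced by asymptotic expansions.

\begin{tm}\label{T2}
Assume \eqref{hyp}, $1<p<2$ and $T<\infty$. As $t\to T$,
\begin{equation}\label{outer}
\log\frac{u(t,x)}{\delta(x)}=V(t)-\bigl(d_\Omega(x,\omega)+o(1)\bigr)\sqrt K\,V(t)^{p/2}\quad\text{uniformly in }\Omega,
\end{equation}
and
\begin{equation}\label{inner}
\log u(t,x)=V(t)-\frac{\beta\,d_\omega(x,S)^2+o(1)}{4(T-t)}\quad\text{locally uniformly in }\omega.
\end{equation}
\end{tm}

In particular, near $T$, both constants inside the exponentials in \eqref{LBS} can be taken arbitrarily close to $(\beta/K)^\beta$. For $p=2$ the correction terms have the same order as $V$, and the profile is given by the following function.

\begin{df}\label{dfT}
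Let $k=\sqrt K/2$. A function $\theta:\Ob\to[0,\pi/2]$ is \emph{admissible} if $\theta=0$ on $S$ and
\[
|\theta(x)-\theta(x')|\le k\,d_\omega(x,x')\ \text{ on }\ob,\qquad
|\cos\theta(x)-\cos\theta(x')|\le k\,d_\Omega(x,x')\ \text{ on }\Ob.
\]
The supremum of all admissible functions is admissible. We denote it by $\Theta$.
\end{df}

\begin{tm}\label{T3}
Assume \eqref{hyp}, $p=2$ and $T<\infty$.
\begin{itemize}
\item[(i)] We have $B(u_0)=\overline{\{\Theta<\pi/2\}}$ and
\begin{equation}\label{prof}
\lim_{t\to T}K(T-t)\log\frac{u(t,x)}{\delta(x)}=\cos^2\Theta(x)\quad\text{uniformly in }\Omega.
\end{equation}
\item[(ii)] If $\omega=\Omega$, then $\Theta=\min\bigl(k\,d_\Omega(\cdot,S),\pi/2\bigr)$ and
\[
B(u_0)=\bigl\{x\in\Ob\,;\ d_\Omega(x,S)\le\pi/\sqrt K\bigr\}.
\]
\item[(iii)] For general $\omega$,
\begin{align*}
B(u_0)&\supset\bigl\{x\in\Ob\,;\ d_\Omega(x,S)\le2/\sqrt K\bigr\}\cup\bigl\{x\in\ob\,;\ d_\omega(x,S)\le\pi/\sqrt K\bigr\},\\
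B(u_0)&\subset\bigl\{x\in\Ob\,;\ d_\Omega(x,S)\le\pi/\sqrt K\ \text{ and }\ d_\Omega(x,\omega)\le2/\sqrt K\bigr\}.
\end{align*}
\end{itemize}
\end{tm}

We deduce the exact form of the smallness condition on $K$ that forces global blow-up.

\begin{cor}\label{C4}
Let $p=2$, $a\ge1$ and $\ell=\max_{\Ob\times\Ob}d_\Omega$. For $\omega=\Omega$, all nonnegative blow-up solutions of \eqref{eq} blow up globally if and only if $K\le\pi^2/\ell^2$. The same property holds for every $C^2$ domain $\omega\subset\Omega$ if and only if $K\le4/\ell^2$.
\end{cor}

For $p>2$ it was known that $B(u_0)\subset\ob$ \cite[Theorem~3.1]{LBS}. We exclude blow-up on $\partial\omega$, and in particular on the boundary of a nonconvex $\Omega$.

\begin{tm}\label{T5}
Assume \eqref{hyp}, $p>2$ and $T<\infty$. Then $B(u_0)=S$, a compact subset of $\omega$.
\end{tm}

\begin{rmk}
(a) Le Balc'h and Souplet ask in \cite[Remark~1.2(c)]{LBS} whether, for $p=2$, their lower bound holds in a fixed ball. By \eqref{prof} it does, near every point of $S$. By Theorem~\ref{T1}, the values of $u$ on $S$ even stay within a constant factor of the maximum.

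(b) For radial solutions, the Hamilton--Jacobi limit and its profiles are due to \cite{GV93,GV96}. We claim no novelty in that setting, and Theorem~\ref{T1}(iii) is proved only to show optimality. Without symmetry there are infinitely many possible profiles, one for each compact set $S$, and the main difficulty is to show that the solution selects one of them.

(c) The recent nondegeneracy and asymptotic results of \cite{FII} for general nonlinearities require $f'(u)\int_u^\infty ds/f(s)$ to have a finite limit. This limit is infinite for \eqref{eq}.

(d) We do not determine which sets $S$ occur, nor whether $e^{-V(t)}\|u(t)\|_\infty$ always converges, nor whether the lower constant $1$ is attained.
\end{rmk}

\begin{rmk}
The proofs have four ingredients.
\begin{itemize}
\item Kaplan's eigenfunction method \cite{Kap}, which is used on $\omega$ in \cite{LBS}, is applied on balls of radius $\sqrt{T-t}$. Together with a mean value inequality, it shows that $w=e^{-V}u$ is bounded.
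\item In the similarity variables of \cite{GK85}, the limits of $w$ solve an equation with nonlinearity $W\log W$. In $\R^N$, an inequality of Li--Yau type gives the constant $e^{N/(2p)}$; see \cite{LY,CFL} for such inequalities and \cite{GV93,GV96} for related semiconvexity estimates. In a half-space we prove a Liouville theorem, using the weighted energy of \cite{GK85}.
\item An explicit barrier shows that if $w$ is small near a point at one late time, then it decays exponentially there. This plays the role of the nondegeneracy theorem of \cite{GK89} and prevents the core from moving.
\item The profiles are identified through the logarithmic transformation and half-relaxed limits, in the manner of \cite{ES,BP}.
\end{itemize}
\end{rmk}

\subsection{Internal blow-up controllability of the linear heat equation}

Let now $\omega\subset\Omega$ be any nonempty open set, and consider
\begin{equation}\label{ctrl}
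\partial_tu-\Delta u=h1_\omega\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0,\cdot)=u_0.
\end{equation}
Feedback controls are known that produce blow-up at a given point of $\omega$ \cite{LZ}, on a small region inside $\omega$, or on all of $\Ob$ \cite{LBS}. Theorem~\ref{T3} gives all the intermediate sizes, with arbitrary precision.

\begin{tm}\label{T6}
Let $T>0$, $u_0\in L^\infty(\Omega)$, $\rho>\eps>0$ and $B(x_0,\eps)\subset\omega$. There exist $\mu>0$ and $T_1\in(0,T)$ such that the solution of \eqref{ctrl} with
\[
h=\mu\ \text{ on }(0,T_1),\qquad h=4\rho^{-2}u\log^2(2+|u|)1_{B(x_0,\eps)}\ \text{ on }(T_1,T)
\]
blows up exactly at time $T$, and
\[
\{d_\Omega(\cdot,x_0)\le\rho-\eps\}\subset B(u_0)\subset\{d_\Omega(\cdot,x_0)\le\rho+\eps\}.
\]
\end{tm}

\section{Upper estimates}

\subsection{Preliminaries and notation}

In Sections 2--4 we assume \eqref{hyp} and $T<\infty$. For $0<t<T$, the solution is continuous on $\Ob$, positive in $\Omega$ and smooth in $\Omega\setminus\partial\omega$. It is a strong $L^q$ solution for all finite $q$. We extend it by $0$ outside $\Omega$ and set
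\[
\tau=T-t,\qquad m=\beta+1=p\beta,\qquad w=e^{-V}u,\qquad z=\log w.
\]
We also write $\tau_i=T-t_i$. Since $\tau V'=\beta V$, we have
\begin{equation}\label{eqw}
\tau(w_t-\Delta w)=\bigl[F(t,z)1_\omega-\beta V1_{\Omega\setminus\omega}\bigr]w,
\end{equation}
where
\[
F(t,z)=\beta V\Bigl[\Bigl(1+\frac{\log(e^z+ae^{-V})}V\Bigr)^p-1\Bigr].
\]
The function $F$ is increasing in $z$. When $V\ge\max(1,\log a)$, convexity and Taylor's formula give, with $C=C(p,a)$,
\begin{gather}
\max(mz,-\beta V)\le F(t,z)\le C\log^p(2+e^z),\qquad z\in\R,\label{F1}\\
|F(t,z)-mz|\le C(1+z^2)/V,\qquad|z|\le V/2.\label{F2}
\end{gather}
For $t$ near $T$ and $z\le-1$ we thus have $mz\le F\le0$. It follows that
\begin{equation}\label{F3}
wF(t,\log w)\to mw\log w\quad\text{as $t\to T$, uniformly for bounded }w>0.
\end{equation}

Let $\PP\varphi=\tau(\varphi_t-\Delta\varphi-|\nabla\varphi|^2)$. Suppose that $\varphi$ is smooth and that $z-\varphi$ has a local extremum at $(t_0,x_0)\in(0,T)\times\Omega$ relative to $\{t\le t_0\}$. Then, at this point,
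\begin{equation}\label{touch}
\begin{array}{lll}
\text{maximum:}&\PP\varphi\le F(t,z),&\text{and }\ \PP\varphi\le-\beta V\ \text{ if }x_0\notin\ob;\\[1mm]
\text{minimum:}&\PP\varphi\ge-\beta V,&\text{and }\ \PP\varphi\ge F(t,z)\ \text{ if }x_0\in\omega.
\end{array}
\end{equation}
Indeed, we may assume $z=\varphi$ at $(t_0,x_0)$. If one of these inequalities failed, then by \eqref{eqw} the function $|w-e^\varphi|$ would be a strict supersolution of the heat equation in a small backward cylinder. It could not vanish at $(t_0,x_0)$.

We shall also use that $a+u$ is a subsolution of
\begin{equation}\label{eqU}
U_t-\Delta U=KU\log^pU.
\end{equation}
Finally, the Dirichlet heat kernel of a bounded $C^2$ domain $D$ satisfies (see \cite{Zha,CKP})
\begin{equation}\label{kernel}
G_D(t,x,x')\ge c\dist(x,\partial D)\dist(x',\partial D)\,t^{-N/2}e^{-C|x-x'|^2/t},\qquad0<t\le1,
\end{equation}
where $c,C>0$ depend only on $D$. The heat kernel of $\R^N$ is denoted by $\Gamma_t$.

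\subsection{Boundedness of $w$}

\begin{pr}\label{bound}
There exist $\tau_*,C_*>0$, depending only on $\omega,p,K,a$, with the following property. If $\bar t\in[0,T)$, $T-\bar t\le\tau_*$ and $u(\bar t)\in C_0(\Omega)$, then
\[
w\le C_*\bigl(1+\|w(\bar t)\|_\infty\bigr)\quad\text{in }[\bar t,T)\times\Omega.
\]
\end{pr}

We first bound local averages. Let $\lambda_N$ be the first Dirichlet eigenvalue of the unit ball.

\begin{lm}\label{kaplan}
Let $D\subset\omega$ be a ball, with first Dirichlet eigenvalue $\lambda$ and eigenfunction $\varphi$ normalized by $\int_D\varphi=1$. Then $Y(t)=\log\int_Du(t)\varphi$ satisfies
\begin{equation}\label{Y}
Y'\ge KY_+^p-\lambda.
\end{equation}
If $D$ has radius $\sqrt{\tau_1}$ for some $t_1\in[0,T)$, then $\int_Dw(t_1)\varphi\le e^{\lambda_N/m}$.
\end{lm}

\begin{proof}
Test \eqref{eq} with $\varphi$, use $u\,\partial_\nu\varphi\le0$ on $\partial D$, and apply Jensen's inequality to the convex function $u(\log u)_+^p$. This gives \eqref{Y}, whether or not $T$ is finite.

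By convexity, $KY_+^p\ge V'+m(Y-V)/\tau$. Since $\lambda\tau\le\lambda_N$ on $(t_1,T)$, the function $X=Y-V-\lambda_N/m$ satisfies $\tau X'\ge mX$ there. Suppose that $X(t_1)>0$. Then $Y\ge c\tau^{-m}$. Hence \eqref{Y} gives $Y'\ge\frac K2Y^p$ near $T$, and integration yields $Y\le C\tau^{-\beta}$. This is impossible because $m>\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
Take $\tau_*$ so small that \eqref{F1} holds for $\tau\le\tau_*$ and that, for each $\varrho\le\sqrt{\tau_*}$, every point of $\ob$ lies in the closure of a ball of radius $\varrho$ contained in $\omega$.

Fix $T'\in(\bar t,T)$ and let $M=w(t_0,x_0)$ be the maximum of $w$ on $[\bar t,T']\times\Ob$. We may assume $M>1+2\|w(\bar t)\|_\infty$. Then $t_0>\bar t$, and $x_0\in\ob$ because $w_t-\Delta w<0$ in $\Omega\setminus\ob$. For a small $\eps=\eps(N,p,a)\le1/4$, set
\[
r^2=\frac{\eps\tau_0}{\log^p(2+M)},\qquad t_1=t_0-r^2.
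\]
By \eqref{eqw} and \eqref{F1}, $w_t-\Delta w\le C\eps r^{-2}w$ on $(\bar t,t_0]$. If $t_1\le\bar t$, this gives $M\le e^{C\eps}\|w(\bar t)\|_\infty$, which is false for small $\eps$. So $t_1>\bar t$ and $M\le e^{C\eps}(\Gamma_{r^2}*w(t_1))(x_0)$. Therefore
\begin{equation}\label{mean}
\int_{\R^N}\Gamma_{r^2}(x_0-x)\bigl(M-w(t_1,x)\bigr)dx\le C\eps M,
\end{equation}
and the integrand is nonnegative.

Choose a ball $D\subset\omega$ of radius $\sqrt{\tau_1}\ge2r$ with $x_0\in\overline D$. It contains a ball $D'\subset B(x_0,3r)$ of radius $r$ with $\dist(D',\partial D)\ge r$. On $D'$ we have $\Gamma_{r^2}(x_0-\cdot)\ge cr^{-N}$. So \eqref{mean} shows that the average of $w(t_1)$ over $D'$ is at least $M/2$, if $\eps$ is small. The normalized eigenfunction of $D$ is at least $cr\tau_1^{-(N+1)/2}$ on $D'$, and $\tau_1\le2\tau_0$. Lemma~\ref{kaplan} now gives
\[
e^{\lambda_N/m}\ge cM\bigl(r/\sqrt{\tau_1}\bigr)^{N+1}\ge cM\bigl[\log(2+M)\bigr]^{-p(N+1)/2}.
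\]
Hence $M\le C$, independently of $T'$.
\end{proof}

\subsection{Rescaled limits and Liouville-type results}

Given $t_n\to T$ and $b_n\in\R^N$, set
\[
W_n(s,y)=w\bigl(T-\tau_ne^{-s},\,b_n+\sqrt{\tau_n}\,e^{-s/2}y\bigr).
\]
We consider three situations, and denote by $H$ the limit of the sets $(\omega-b_n)/\sqrt{\tau_n}$ along a subsequence:
\begin{itemize}
\item[(a)] $\dist(b_n,\R^N\setminus\omega)/\sqrt{\tau_n}\to\infty$, and $H=\R^N$;
\item[(b)] $b_n\in\partial\omega$, and $H$ is an open half-space with $0\in\partial H$;
\item[(c)] $\dist(b_n,\omega)/\sqrt{\tau_n}\to\infty$, and $H=\emptyset$.
\end{itemize}
The large absorption term in \eqref{eqw} produces a Dirichlet condition on $\partial H$.

\begin{lm}\label{compact}
In each case, a subsequence of $W_n$ converges locally uniformly in $\R\times\R^N$ to a bounded continuous function $W\ge0$, which vanishes for $y\notin H$ and solves
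\begin{equation}\label{eqW}
W_s=\Delta W-\tfrac12y\cdot\nabla W+mW\log W\quad\text{in }\R\times H.
\end{equation}
The gradients converge locally uniformly in $\R\times H$. Moreover, $\nabla W$ and $D^2W$ are bounded in $\R\times H$, and the time translates of $W$ are precompact in $C^{1,2}_{loc}(\R\times\overline H)$.
\end{lm}

\begin{proof}
We use the variables $\sigma=-e^{-s}$, $\xi=e^{-s/2}y$, in which $W_n=w(T+\tau_n\sigma,b_n+\sqrt{\tau_n}\xi)$. They leave $H$ unchanged. By Proposition~\ref{bound}, $0\le W_n\le M$ for some $M$. In $(-\infty,0)\times H$, convergence to a solution follows from \eqref{eqw}, \eqref{F3} and interior parabolic estimates.

Consider a cylinder $[\sigma_1-r^2,\sigma_1]\times\overline B(\xi_1,r)$ with $\sigma_1<0$, whose base does not meet $\overline H$. There we have $(\partial_\sigma-\Delta+\mu_n)W_n\le0$ on $\{W_n>0\}$, with $\mu_n\to\infty$. Comparison with
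\[
Mr^{-2}\bigl(|\xi-\xi_1|^2+\sigma_1-\sigma+(2N+1)/\mu_n\bigr)
\]
shows that $W_n\to0$ locally uniformly outside $\overline H$.

It remains to treat $\partial H$ in case (b). Let $W^*(\sigma,\xi)$ be the upper limit of $W_n(\sigma',\xi')$ as $(n,\sigma',\xi')\to(\infty,\sigma,\xi)$. This function is upper semicontinuous. Since $w_t-\Delta w\le C/\tau$, Duhamel's formula and Fatou's lemma give
\[
W^*(\sigma,\xi)\le\bigl(\Gamma_\eps*W^*(\sigma-\eps,\cdot)\bigr)(\xi)+C\eps/|\sigma|,\qquad\eps>0.
\]
If $\xi\in\partial H$, half of the Gaussian mass lies in the region where $W^*=0$. Letting $\eps\to0$ gives $W^*(\sigma,\xi)\le\frac12W^*(\sigma,\xi)$. So $W^*=0$ on $\partial H$, which proves the convergence and the continuity of $W$.

The function $W\mapsto W\log W$ is locally H\"older continuous. Hence $L^q$ and Schauder estimates, up to the flat boundary, give $C^{1+\alpha/2,2+\alpha}$ bounds near $\sigma=-1$ which are uniform in $\xi$ and depend only on $M,N,p$. Since \eqref{eqW} is autonomous, they apply to all time translates of $W$. The last assertions follow.
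\end{proof}

\begin{pr}\label{liouville}
Let $W$ be as in Lemma~\ref{compact}.
\begin{itemize}
\item[(i)] If $H=\R^N$, then $\Delta\log W\ge-N\beta/2$ on $\{W>0\}$, and $W\le e^{N/(2p)}$.
\item[(ii)] If $H$ is a half-space, then $W\equiv0$.
\end{itemize}
\end{pr}

We need a simple form of the maximum principle.

\begin{lm}\label{maxp}
Let $P\in C(\R\times\R^n)$ be bounded, with $\overline P=\sup P>0$, and let $h\in C(\R)$. Assume that $P$ is smooth on $\{P>0\}$ and satisfies $P_s\le\Delta P+C(1+|y|)|\nabla P|+h(P)$ there. Then $h(\overline P)\ge0$.
\end{lm}

\begin{proof}
For small $\eta>0$, at a maximum point of $P-\eta\log(1+s^2+|y|^2)$ we have $h(P)\ge-C\eta$. The value of $P$ at this point tends to $\overline P$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{liouville}]
{\bf Step 1.} {\it The whole space.} For $\eps>0$, the function $Z=\log(W+\eps)$ has bounded first and second space derivatives, and
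\[
Z_s=\Delta Z-\tfrac12y\cdot\nabla Z+|\nabla Z|^2+mg(Z),\qquad g(Z)=\frac{W\log W}{W+\eps}.
\]
Where $W>0$ we have
\[
g'(Z)=1+\frac{\eps\log W}{W+\eps}\le1+\eps,\qquad
g''(Z)=\frac\eps W-\frac{\eps\log W}{W+\eps}\ge-\eps1_{\{W\ge1\}}.
\]
Thus $g''|\nabla Z|^2\ge-\eps\|\nabla W\|_\infty^2$. Let $P=-\Delta Z$. A zero of $W$ is a minimum point, so $P\le0$ there. On $\{P>0\}$ the function $W$ is therefore positive and smooth, and
\begin{align*}
P_s-\Delta P-\bigl(2\nabla Z-\tfrac12y\bigr)\cdot\nabla P&=(mg'-1)P-2|D^2Z|^2-mg''|\nabla Z|^2\\
&\le(\beta+m\eps)P-\tfrac2NP^2+C\eps,
\end{align*}
with $C$ independent of $\eps$. Lemma~\ref{maxp} gives $\sup P\le N\beta/2+o(1)$ as $\eps\to0$. Hence $\Delta\log W\ge-N\beta/2$ on $\{W>0\}$.

Along a curve $y=y_0e^{s/2}$ we deduce, as long as $W>0$,
\[
\frac d{ds}\log W\ge m\log W-\frac{N\beta}2=m\Bigl(\log W-\frac N{2p}\Bigr).
\]
If $W$ exceeded $e^{N/(2p)}$ at some point, it would be unbounded. This proves (i).

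\smallskip
{\bf Step 2.} {\it Steady states in a half-space.} We may assume $H=\{y=(y',r)\,;\ r>0\}$. Let $Z\ge0$ be a stationary solution of \eqref{eqW} which vanishes on $\partial H$, with $Z,\nabla Z,D^2Z$ bounded. We claim that $Z\equiv0$.

Write $\langle\phi\rangle=\int_{\R^{N-1}}\phi\,e^{-|y'|^2/4}dy'$, with $\langle\phi\rangle=\phi$ if $N=1$. Set $\Phi(Z)=\frac m4Z^2(2\log Z-1)$ and
\[
I(r)=\tfrac12\langle Z^2\rangle,\qquad J(r)=\bigl\langle\tfrac12Z_r^2-\tfrac12|\nabla_{y'}Z|^2+\Phi(Z)\bigr\rangle.
\]
The functions $I,I',J$ are bounded, and $J(0)\ge0$. Multiplying the equation by $Z_r$ and by $Z$, and integrating by parts in $y'$, we find
\[
J'=\frac r2\langle Z_r^2\rangle,\qquad I''-\frac r2I'=2\langle Z_r^2\rangle-2J-mI.
\]
So $J$ is nonnegative and nondecreasing, and
\[
\frac{2J}r\le\frac{4J'}{r^2}-\frac{I''}r+\frac{I'}2.
\]
The integral of the right-hand side over $(1,R)$ stays bounded as $R\to\infty$; for the middle term, integrate by parts. Hence $\int_1^\infty J\,dr/r<\infty$, which forces $J\equiv0$. Then $Z_r\equiv0$, and so $Z\equiv0$.

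\smallskip
{\bf Step 3.} {\it Energy argument.} The energy
\[
E(s)=\int_H\bigl(\tfrac12|\nabla W|^2-\Phi(W)\bigr)e^{-|y|^2/4}dy
\]
is bounded, and $E'=-\int_HW_s^2e^{-|y|^2/4}dy$. Thus $E'$ is integrable on $\R$, and every limit of $W(s_n+\cdot,\cdot)$ with $s_n\to\pm\infty$ is stationary. By Step~2 these limits vanish, so $E(\pm\infty)=0$ by dominated convergence. Therefore $W_s\equiv0$, and Step~2 gives $W\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(i)}

The lower bound is the usual comparison with the ODE. If $a+\|u(t_0)\|_\infty<e^{V(t_0)}$ for some $t_0$, then for small $\eps>0$ the solution $e^{V(t-\eps)}$ of \eqref{eqU} dominates $a+u$ on $[t_0,T)$. This contradicts blow-up. Hence $\|w(t)\|_\infty\ge1-ae^{-V(t)}$.

For the upper bound, take any $t_n\to T$ and $x_n\in\Ob$. Along a subsequence, $\dist(x_n,\partial\omega)/\sqrt{\tau_n}$ is either bounded or tends to infinity. In the first case, apply Lemma~\ref{compact} with $b_n\in\partial\omega$ nearest to $x_n$. Proposition~\ref{liouville}(ii) gives $w(t_n,x_n)\to0$. In the second case take $b_n=x_n$. Then $w(t_n,x_n)\to0$ in situation (c), and $\limsup w(t_n,x_n)\le e^{N/(2p)}$ in situation (a). This proves (i). It also proves that, for every $R>0$,
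\begin{equation}\label{layer}
\lim_{t\to T}\ \sup\bigl\{w(t,x)\,;\ \dist(x,\R^N\setminus\omega)\le R\sqrt\tau\bigr\}=0.
\end{equation}
\qed

\section{Lower estimates and the core}

\subsection{A nondegeneracy result}

\begin{pr}\label{nondeg}
Let $L\ge0$ and $\gamma=2\min(1,\beta)$. There exist $R,\eps_0,\tau^*,c,C>0$, depending only on $L,N,p,K,a$, with the following property. Let $x_0\in\Ob$ and $t_0\in[0,T)$, with $\tau_0\le\tau^*$ and $u(t_0)\in C_0(\Omega)$. Assume that $z<L$ in $[t_0,T)\times\Omega$ and that
\begin{equation}\label{small}
w(t_0,\cdot)\le\eps_0\quad\text{in }B(x_0,R\sqrt{\tau_0}).
\end{equation}
Then
\begin{equation}\label{decay}
z\le C-c(\tau_0/\tau)^{\gamma/2}\quad\text{in }[t_0,T)\times\bigl(\Omega\cap B(x_0,\tfrac12\sqrt{\tau_0})\bigr).
\end{equation}
\end{pr}

\begin{proof}
Let $\kappa=\beta/16$ and $R\ge4N+6$. Set
\[
\eta=R+\sqrt{\tau_0/\tau}-\sqrt{1+|x-x_0|^2/\tau},\qquad\bar z=L+\kappa-\kappa\eta^\gamma,
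\]
in the region $Q=\{t_0\le t<T,\ \eta\ge1\}$. Differentiation gives
\[
\tau\eta_t\le\tfrac12(\eta-R+1),\qquad-\tau\Delta\eta\le N,\qquad\tau|\nabla\eta|^2\le1.
\]
Since $0<\gamma\le2$ and $\eta\ge1$, it follows that
\begin{align*}
\PP\bar z&=-\kappa\gamma\eta^{\gamma-1}\tau(\eta_t-\Delta\eta)+\bigl[\kappa\gamma(\gamma-1)\eta^{\gamma-2}-\kappa^2\gamma^2\eta^{2\gamma-2}\bigr]\tau|\nabla\eta|^2\\
&\ge-(1+\tfrac\beta4)\kappa\eta^\gamma+\tfrac14\kappa\gamma R\,\eta^{\gamma-1}.
\end{align*}
Since $\gamma\le2\beta$, we have $|\bar z|\le C(L,R,p)V(t)/V(t_0)$ in $Q$. Once $R$ is fixed, \eqref{F2} therefore allows us to choose $\tau^*$ so small that
\[
F(t,\bar z)\le m\bar z+\tfrac\beta4|\bar z|+1\le C_1-(1+\tfrac{3\beta}4)\kappa\eta^\gamma,
\]
where $C_1$ depends only on $L,p$. Consequently,
\[
\PP\bar z-F(t,\bar z)\ge\tfrac12\beta\kappa\eta^\gamma+\tfrac14\kappa\gamma R\,\eta^{\gamma-1}-C_1.
\]
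We fix $R$ so large that the right-hand side is positive for all $\eta\ge1$, then we fix $\tau^*$, and we set $\eps_0=e^{-\kappa R^2}$.

On $\{\eta=1\}$ we have $w<e^L=e^{\bar z}$. On $Q\cap\{t=t_0\}$ we have $|x-x_0|<R\sqrt{\tau_0}$ and $\eta\le R$, so $w<e^{\bar z}$ by \eqref{small}. Outside $\Omega$ we have $w=0$. A first contact between $w$ and $e^{\bar z}$ at any other point of $Q$ is excluded by \eqref{touch}. Thus $w<e^{\bar z}$ in $Q$. Finally, $\eta\ge R-1+\frac12\sqrt{\tau_0/\tau}$ for $|x-x_0|\le\frac12\sqrt{\tau_0}$, which gives \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(ii)}

{\bf Step 1.} {\it Definition and location of $S$.} Fix $L\ge0$ such that $z<L$ for $t$ near $T$, and let
\[
S=\Bigl\{x_0\in\Ob\,;\ \limsup_{(t,x)\to(T,x_0)}w(t,x)>0\Bigr\}.
\]
This set is nonempty by Theorem~\ref{T1}(i). If \eqref{small} holds at one time $t_0$ close to $T$, then $x_0\notin S$ by \eqref{decay}. Conversely, if $x_0\notin S$, then \eqref{small} holds for all $t_0$ close to $T$. Hence
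\begin{equation}\label{offS}
x_0\in\Ob\setminus S\quad\Longrightarrow\quad z\le-c\,\tau^{-\min(1,\beta)}\ \text{ near }(T,x_0),\ \text{ for some }c>0.
\end{equation}
In particular $S$ is compact, and $w\to0$ locally uniformly in $\Ob\setminus S$. By \eqref{layer}, condition \eqref{small} holds for every $x_0\in\Ob\setminus\omega$ when $t_0$ is close to $T$. So $S\subset\omega$.

\smallskip
{\bf Step 2.} {\it Gaussian lower bound.} We claim that for each $\omega'\subset\subset\omega$ there exist $c,C>0$ such that, for $t$ close to $T$,
\begin{equation}\label{gauss}
w(t,x)\ge c\exp\bigl(-C|x-x_0|^2/\tau\bigr),\qquad x\in\omega',\ x_0\in S.
\end{equation}
Taking $x=x_0$ will complete the proof.

Fix $t_1$ close to $T$ and let $t_0=T-2\tau_1$. Since \eqref{small} fails, $w(t_0,x_1)>\eps_0$ for some $x_1\in B(x_0,R\sqrt{\tau_0})$. In $\omega$ we have $|w_t-\Delta w|\le C/\tau$ by \eqref{F3}, so $|\nabla w|\le C/\sqrt\tau$ in a fixed neighborhood of $S$. Hence $w(t_0)\ge\eps_0/2$ on $B(x_1,c\sqrt{\tau_0})$.

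Let $h$ solve the heat equation in $\omega$ with Dirichlet conditions, where $h(t_0)\in C_c(\omega)$ satisfies $0\le h(t_0)\le\min(w(t_0),1)$ and $h(t_0)\ge\eps_0/2$ on this ball. With $\lambda(t)=(\tau_0/\tau)^m\ge1$, we have
\[
\tau(\partial_t-\Delta)h^\lambda=mh^\lambda\log h^\lambda-\tau\lambda(\lambda-1)h^{\lambda-2}|\nabla h|^2\le mh^\lambda\log h^\lambda.
\]
On the other hand, $\tau(w_t-\Delta w)\ge mw\log w$ in $\omega$ by \eqref{F1}. The derivative of $w\log w$ is bounded above on bounded sets, so the comparison principle applies. It gives $w(t_1)\ge h(t_1)^{2^m}$ in $\omega$. Now \eqref{gauss} follows from \eqref{kernel} with $D=\omega$. \qed

\subsection{Proof of Theorem~\ref{T1}(iii)}

{\bf Step 1.} {\it Gradient estimate.} We use the auxiliary function method of \cite{FML}. Let $r=|x|$ and $\tilde\Delta=\partial_r^2+\frac{N+1}r\partial_r$, the radial Laplacian of $\R^{N+2}$. The function $q=u_r/r\le0$ solves $q_t=\tilde\Delta q+f'(u)q$. By the strong maximum principle and Hopf's lemma, $q(T/2,\cdot)\le-c<0$.

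The function $\psi(u)=u\log^{p-1}(e+u)$ is convex. Set $\eps(t)=\eps_1e^{-\Lambda t}$, with $0<\eps_1\le K/4$, and $J=q+\eps\psi(u)$. Since $(\partial_t-\tilde\Delta)\psi(u)\le\psi'(u)(f(u)-2q)$, we have
\[
J_t-\tilde\Delta J-(f'-2\eps\psi')J\le-\eps\psi\Bigl(f'-\frac{f\psi'}\psi-2\eps\psi'+\Lambda\Bigr).
\]
The functions $f'-f\psi'/\psi$ and $\psi'$ are bounded for bounded $u$. As $u\to\infty$, they are equivalent to $K\log^{p-1}u$ and $\log^{p-1}u$ respectively. So the right-hand side is nonpositive for a large $\Lambda$ independent of $\eps_1$. Also $J\le0$ on the boundary, and $J(T/2,\cdot)\le0$ if $\eps_1$ is small. Hence $J\le0$, that is,
\begin{equation}\label{FM}
-z_r\ge cr\log^{p-1}(e+u),\qquad T/2<t<T.
\end{equation}
If $S$ contained a point $x_1\ne0$, we would have $u\ge ce^V$ for $r\le|x_1|$. Then \eqref{FM} would give $z(t,0)-z(t,x_1)\ge c/\tau$, whereas this difference is bounded. So $S=\{0\}$.

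\smallskip
{\bf Step 2.} {\it Identification of the limit.} Let $W$ be any limit given by Lemma~\ref{compact} with $b_n=0$. It is radial. By \eqref{gauss} it is positive, hence smooth, and $\log W(s,0)$ is bounded. Set $Q=-r^{-1}\partial_r\log W$, where now $r=|y|$. By \eqref{FM}, $Q\ge c>0$. Integrating the inequality of Proposition~\ref{liouville}(i) over balls gives $Q\le\beta/2$. Moreover,
\[
Q_s=\tilde\Delta Q-r\bigl(\tfrac12+2Q\bigr)Q_r+\beta Q-2Q^2.
\]
Lemma~\ref{maxp}, applied in $\R^{N+2}$ to $P=\beta/2-Q$ with $h(P)=-P(\beta-2P)$, shows that $Q\equiv\beta/2$. Thus $\log W=z_0(s)-\beta|y|^2/4$, and \eqref{eqW} becomes $z_0'=mz_0-N\beta/2$. The only bounded solution is $z_0=N/(2p)$. The limit is therefore unique, which proves the convergence. \qed

\section{Blow-up profiles and blow-up sets}

\subsection{Preliminaries on half-relaxed limits}

In this subsection $1<p\le2$, and $A(t)$ denotes either $1/\tau$ or $\sqrt{V'(t)}$. In both cases $A$ is a constant multiple of $\tau^{-\alpha}$, with $\alpha\ge1$. We set $\zeta=-z/A$ and, for $x_0\in\Ob$,
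\[
\zeta_*(x_0)=\liminf_{t\to T,\ \Omega\ni x\to x_0}\zeta(t,x),\qquad
\zeta^*(x_0)=\limsup_{t\to T,\ \Omega\ni x\to x_0}\zeta(t,x).
\]
These functions are lower and upper semicontinuous respectively. They take values in $[0,\infty]$ because $z$ is bounded above.

\begin{lm}\label{HJ}
Let $\varphi$ be smooth.
\begin{itemize}
\item[(i)] Suppose that $\zeta_*-\varphi$ has a finite local minimum, relative to $\Ob$, at $x_0\in\Ob$. Then there is a sequence $(t_n,x_n)\to(T,x_0)$ along which $\zeta\to\zeta_*(x_0)$ and
\begin{equation}\label{HJi}
|\nabla\varphi(x_0)|^2\ge\frac{\alpha z-\tilde F}{\tau A^2}+o(1).
\end{equation}
Here $\tilde F=F(t,z)$ if $x_0\in\ob$, and $\tilde F=-\beta V$ otherwise.
\item[(ii)] Suppose that $\zeta^*-\varphi$ has a finite local maximum at $x_0\in\Omega$. Then the reverse inequality holds along a sequence $(t_n,x_n)\to(T,x_0)$ on which $\zeta\to\zeta^*(x_0)$. It holds with $\tilde F=-\beta V$, and also with $\tilde F=F(t,z)$ if $x_0\in\omega$.
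\end{itemize}
\end{lm}

\begin{proof}
(i) We may assume that the minimum is strict on $\Ob\cap\overline B(x_0,r)$. Use the time $s=-\log\tau$, and choose $(s_n',x_n')\to(\infty,x_0)$ along which $\zeta\to\zeta_*(x_0)$. By the Dirichlet condition, $\zeta\to+\infty$ at $\partial\Omega$. So $\zeta-\varphi+(s-s_n')^2$ attains its minimum over $[s_n'-1,s_n'+1]\times(\Omega\cap\overline B(x_0,r))$ at some point $(s_n,x_n)$, with $x_n\in\Omega$.

Comparing with the value at $(s_n',x_n')$ and using strictness, we get $x_n\to x_0$, $s_n-s_n'\to0$ and $\zeta(s_n,x_n)\to\zeta_*(x_0)$. For a suitable constant $c_n$, the function $-A[\varphi-(s-s_n')^2+c_n]$ touches $z$ from above at $(s_n,x_n)$. By \eqref{touch},
\[
\alpha z+2A(s_n-s_n')+\tau A\Delta\varphi-\tau A^2|\nabla\varphi|^2\le\tilde F
\]
at this point. Dividing by $\tau A^2$ gives \eqref{HJi}, since $\tau A\ge c$ and $A\to\infty$.

(ii) Argue in the same way with maximum points of $\zeta-\varphi-(s-s_n')^2$, taking $\overline B(x_0,r)\subset\Omega$.
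\end{proof}

The next lemma provides the two comparison arguments for the limit equations.

\begin{lm}\label{eik}
\begin{itemize}
\item[(i)] Let $D\in\{\omega,\Omega\}$, let $\phi:D\to\R$ be locally bounded and upper semicontinuous, and let $0\le h\in C(\R)$. Assume that $|\nabla\varphi(x_0)|\le h(\phi(x_0))$ whenever $\varphi$ is smooth and $\phi-\varphi$ has a local maximum at $x_0\in D$. Then
\[
\Bigl|\int_{\phi(x)}^{\phi(x')}\frac{dr}{h(r)}\Bigr|\le d_D(x,x'),\qquad x,x'\in D.
\]
The same holds for lower semicontinuous $\phi$ and local minima.
\item[(ii)] Let $\phi$ be Lipschitz on $\Ob$. Let $0\le b_1\in C(\ob)$ and $0\le b_2\in C(\Ob)$ satisfy $b_1|\nabla\phi|\le1$ a.e.\ in $\omega$ and $b_2|\nabla\phi|\le1$ a.e.\ in $\Omega$. Let $\vartheta:\Ob\to[0,\infty]$ be lower semicontinuous, with $\vartheta<\phi$ somewhere. Then there exist a smooth $\varphi$ and a minimum point $x_0\in\Ob$ of $\vartheta-\varphi$ at which
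\[
\vartheta<\phi,\qquad b_2|\nabla\varphi|<1,\qquad\text{and}\quad b_1|\nabla\varphi|<1\ \text{ if }x_0\in\ob.
\]
\end{itemize}
\end{lm}

\begin{proof}
(i) For $h\equiv1$, this is the classical fact that a viscosity subsolution of $|\nabla\phi|\le1$ is locally $1$-Lipschitz (see \cite{Bar}). For smooth positive $h$, compose $\phi$ with a primitive of $1/h$. In general, approximate $h$ from above and use Fatou's lemma. For minima, consider $-\phi$.

(ii) The inner unit normals of $\omega$ and $\Omega$ agree on $\partial\omega\cap\partial\Omega$. They therefore define a continuous field on $\partial\omega\cup\partial\Omega$. Let $X$ be a smooth vector field on $\R^N$ which is uniformly close to it there. For small $\eps>0$, the map $x\mapsto x+\eps X(x)$ sends $\ob$ into $\omega$ and $\Ob$ into $\Omega$. With a standard mollifier $\varrho_{\eps'}$, set
\[
\varphi(x)=\mu\,(\phi*\varrho_{\eps'})\bigl(x+\eps X(x)\bigr).
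\]
Choose $\mu<1$ close to $1$, then $\eps$ small, then $\eps'$ small. By uniform continuity of $b_1$ and $b_2$, we get $b_1|\nabla\varphi|<1$ on $\ob$ and $b_2|\nabla\varphi|<1$ on $\Ob$. We can also ensure $\|\varphi-\phi\|_\infty<\frac12\max(\phi-\vartheta)$. Any minimum point of $\vartheta-\varphi$ then has the required properties.
\end{proof}

The last lemma gives uniformity up to $\partial\Omega$.

\begin{lm}\label{bdry}
Let $A=\sqrt{V'}$ and $\tilde\zeta=A^{-1}\bigl(V-\log(u/\delta)\bigr)$.
\begin{itemize}
\item[(i)] If $\zeta^*$ is bounded on some ball in $\Omega$, then it is bounded in $\Omega$.
\item[(ii)] If $Z\in C(\Ob)$, $\zeta_*\ge Z$ on $\Ob$ and $\zeta^*\le Z$ in $\Omega$, then $\tilde\zeta(t,\cdot)\to Z$ uniformly in $\Omega$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\eps\in(0,1]$, $E\subset\Omega$, and let $D\subset\subset\Omega$ be a ball. Set $t'=t-\eps/A(t)$. Then $A(t')\le A(t)$, and $V(t')\ge V(t)-\eps A(t)$ by convexity. From $u(t)\ge e^{(t-t')\Delta}u(t')$ and \eqref{kernel} we obtain
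\[
\limsup_{t\to T}\ \sup_E\tilde\zeta(t,\cdot)\le\eps+\frac{C(\Omega)}\eps\sup_{x\in E,\,x'\in D}|x-x'|^2+\sup_{\overline D}\zeta^*.
\]
Taking $E=\Omega$ and $\eps=1$ proves (i).

For (ii), cover $\Omega$ by finitely many open sets $E\subset\Omega$ of diameter at most $\eps$, and choose a ball $D\subset\subset E$ in each. Letting $\eps\to0$, we get $\tilde\zeta\le Z+o(1)$ uniformly in $\Omega$.

For the opposite inequality, compactness of $\Ob$ gives $\zeta\ge Z-o(1)$ uniformly in $\Omega$. Fix $(t,x)$ and let $r=1/A(t)$, so that $r^2=o(\tau)$. In $Q=(t-4r^2,t]\times(\Omega\cap B(x,2r))$ we have
\[
\log u\le V(t)-A(t)\bigl(Z(x)-o(1)\bigr),\qquad0\le u_t-\Delta u\le Cr^{-2}u.
\]
The boundary gradient estimate at scale $r$ gives $u(t,x)\le Cr^{-1}\delta(x)\sup_Qu$; this is trivial if $\delta(x)\ge r/2$. Since $\log(1/r)=o(A)$, we conclude that $\tilde\zeta\ge Z-o(1)$ uniformly in $\Omega$.
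\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Here $\beta>1$, so that $\tau V\to\infty$.

\smallskip
{\bf Step 1.} {\it Proof of \eqref{inner}.} Take $A=1/\tau$, so that $\alpha=1$ and $\tau A^2=A$. When $\zeta$ stays bounded, \eqref{F2} gives
\begin{equation}\label{limA}
\frac{z-F(t,z)}A=\beta\zeta+o(1),\qquad\frac{z+\beta V}A\to+\infty.
\end{equation}
By \eqref{gauss}, $\zeta^*$ is locally bounded in $\omega$ and vanishes on $S$. By Lemma~\ref{HJ}(ii) and \eqref{limA}, we may apply Lemma~\ref{eik}(i) to $\zeta^*$ in $\omega$ with $h(r)=\sqrt{\beta r_+}$. This gives $\zeta^*\le\frac\beta4d_\omega(\cdot,S)^2$ in $\omega$.

Next let $\vartheta=2\sqrt{\zeta_*/\beta}$, and suppose that $\vartheta<d_\omega(\cdot,S)$ somewhere in $\omega$. Apply Lemma~\ref{eik}(ii) to a Lipschitz extension $\phi$ of $d_\omega(\cdot,S)$, with $b_1=1$ and $b_2=0$. We may normalize $\varphi(x_0)=\vartheta(x_0)$. Since $\vartheta(x_0)<\phi(x_0)$, we have $x_0\notin S$, and so $0<\vartheta(x_0)<\infty$ by \eqref{offS}. Thus $\zeta_*-\frac\beta4\varphi^2$ has a local minimum at $x_0$. Lemma~\ref{HJ}(i) and \eqref{limA} imply that $x_0\in\ob$ and $|\nabla\varphi(x_0)|\ge1$, a contradiction.

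Hence $\zeta_*=\zeta^*=\frac\beta4d_\omega(\cdot,S)^2$ in $\omega$, which is \eqref{inner}.

\smallskip
{\bf Step 2.} {\it Proof of \eqref{outer}.} Take $A=\sqrt{V'}=\sqrt KV^{p/2}$. Then $\tau A^2=\beta V$, $A=o(V)$ and $\tau A\to\infty$. When $\zeta$ stays bounded,
\[
\frac{\alpha z+\beta V}{\tau A^2}\to1.
\]
By \eqref{gauss}, $\zeta^*=0$ in $\omega$, so $\zeta^*$ is bounded in $\Omega$ by Lemma~\ref{bdry}(i). Lemmas~\ref{HJ}(ii) and~\ref{eik}(i) give $\zeta^*\le d_\Omega(\cdot,\omega)$ in $\Omega$.

Suppose that $\zeta_*<d_\Omega(\cdot,\omega)$ somewhere in $\Ob$. Apply Lemma~\ref{eik}(ii) with $\vartheta=\zeta_*$, $\phi=d_\Omega(\cdot,\omega)$, $b_1=0$ and $b_2=1$. Since $\phi(x_0)>0$, we have $x_0\notin\ob$. Lemma~\ref{HJ}(i) then gives $|\nabla\varphi(x_0)|\ge1$, a contradiction. We conclude by Lemma~\ref{bdry}(ii). \qed

\subsection{Proof of Theorem~\ref{T3}}

Now $V=1/(K\tau)$. Take $A=\sqrt{V'}=\sqrt KV$, so that $\alpha=\beta=1$ and $\tau A^2=V$. Set
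\[
g=\frac{\log u}V=1-\sqrt K\zeta,\qquad g_*=1-\sqrt K\zeta^*,\qquad g^*=1-\sqrt K\zeta_*.
\]
When $g$ stays bounded, the definition of $F$ gives
\begin{equation}\label{limC}
\frac{z-F(t,z)}V=g-g_+^2+o(1),\qquad\frac{z+V}V=g.
\end{equation}

{\bf Step 1.} {\it Lower bound for the profile.} Since $u\ge e^{t\Delta}u_0$, we have $0\le g_*\le1$ in $\Omega$. By \eqref{gauss}, $g_*=1$ on $S$. By Lemma~\ref{HJ}(ii) and \eqref{limC}, at a local minimum of $g_*-\varphi$ in $\Omega$ we have $|\nabla\varphi|^2\le Kg_*$. At such a point in $\omega$ we have $|\nabla\varphi|^2\le Kg_*(1-g_*)$. By Lemma~\ref{eik}(i), $\sqrt{g_*}$ is $k$-Lipschitz for $d_\Omega$, and $\arccos\sqrt{g_*}$ is $k$-Lipschitz for $d_\omega$. So $\arccos\sqrt{g_*}$ extends from $\Omega$ to an admissible function. Hence $g_*\ge\cos^2\Theta$ in $\Omega$.

\smallskip
{\bf Step 2.} {\it Upper bound for the profile.} The function $\min(k\,d_\Omega(\cdot,S),\pi/2)$ is admissible, so $\Theta>0$ outside $S$. The second condition in Definition~\ref{dfT} then shows that $\Theta$ is locally Lipschitz in $\Ob\setminus S$. The first one shows that it is Lipschitz near $S$, because $S\subset\omega$. Thus $\Theta$ is Lipschitz on $\Ob$, with $|\nabla\Theta|\le k$ a.e.\ in $\omega$ and $\sin\Theta\,|\nabla\Theta|\le k$ a.e.\ in $\Omega$.

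Let $\vartheta=\arccos\sqrt{(g^*)_+}$, and suppose that $\vartheta<\Theta$ somewhere. Apply Lemma~\ref{eik}(ii) with $\phi=\Theta$, $b_1=1/k$ and $b_2=(\sin\Theta)/k$, and normalize $\varphi(x_0)=\vartheta(x_0)$. Then $x_0\notin S$, so \eqref{offS} gives
\[
0<\vartheta(x_0)<\Theta(x_0)\le\pi/2.
\]
Therefore $g^*-\cos^2\varphi$ has a local maximum, equal to $0$, at $x_0$. By Lemma~\ref{HJ}(i) and \eqref{limC},
\[
4\sin^2\vartheta\cos^2\vartheta\,|\nabla\varphi|^2\ge K\bigl(\cos^2\vartheta-1_{\ob}\cos^4\vartheta\bigr)\quad\text{at }x_0.
\]
If $x_0\in\ob$, this gives $|\nabla\varphi|\ge k$. If $x_0\notin\ob$, it gives $\sin\Theta\,|\nabla\varphi|\ge\sin\vartheta\,|\nabla\varphi|\ge k$. Both contradict the choice of $\varphi$. Hence $g^*\le\cos^2\Theta$ on $\Ob$. Lemma~\ref{bdry}(ii), with $Z=K^{-1/2}\sin^2\Theta$, now yields \eqref{prof}.

\smallskip
{\bf Step 3.} {\it The blow-up set.} Since $B(u_0)$ is closed, \eqref{prof} shows that it contains $\overline{\{\Theta<\pi/2\}}$. Conversely, let $x_0\in\Ob$ and suppose that $\Theta=\pi/2$ on $\Ob\cap\overline B(x_0,2r)$. By \eqref{prof}, $v=\log(a+u)$ satisfies $\tau v\to0$ uniformly on this set.

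Let $\chi=r^{-4}(|x-x_0|-r)_+^4$. On $B(x_0,2r)$ we have $\chi\le1$ and $|\nabla\chi|^2+|\Delta\chi|^2\le C_1\chi$. Set
\[
\bar v=\frac{\eps\chi}\tau+b(t),\qquad\eps=\frac1{2C_1+4K},\qquad b(t)=\frac1{3K(\tau+\tau_0)}.
\]
Using $b'=3Kb^2$ and $|\Delta\chi|/\tau\le\chi/(2\tau^2)+C_1/2$, we find
\[
\bar v_t-\Delta\bar v-|\nabla\bar v|^2-K\bar v^2\ge\frac{\eps\chi}{\tau^2}\Bigl(\frac12-(C_1+2K)\eps\Bigr)+Kb^2-\frac{C_1\eps}2\ge0
\]
for $t\ge t_0$, provided that $t_0$ is close to $T$, because $b\ge1/(6K\tau_0)$. Thus $e^{\bar v}$ is a supersolution of \eqref{eqU}. For $t_0$ close to $T$ we also have $v\le b$ at $t=t_0$ and on $\partial\Omega$, and $v\le\eps/\tau$ on $\partial B(x_0,2r)$. By comparison, $v\le b\le1/(3K\tau_0)$ in $[t_0,T)\times(\Omega\cap B(x_0,r))$. So $x_0\notin B(u_0)$, and (i) is proved.

\smallskip
{\bf Step 4.} {\it Proof of (ii) and (iii).} Since $\Theta$ is admissible,
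\[
\cos\Theta\ge1-k\,d_\Omega(\cdot,S)\ \text{ on }\Ob,\qquad\Theta\le k\,d_\omega(\cdot,S)\ \text{ on }\ob.
\]
On the other hand, $\Theta$ dominates the two admissible functions
\[
\min\bigl(k\,d_\Omega(\cdot,S),\pi/2\bigr)\qquad\text{and}\qquad\arccos\bigl[(1-k\,d_\Omega(\cdot,\omega))_+\bigr].
\]
For a geodesic distance $d$ and $\varrho>0$, the closure of $\{d(\cdot,S)<\varrho\}$ is $\{d(\cdot,S)\le\varrho\}$. So (ii) and (iii) follow from (i). \qed

\subsection{Proofs of Corollary~\ref{C4} and Theorem~\ref{T5}}

\begin{proof}[Proof of Corollary~\ref{C4}]
Both conditions are sufficient by Theorem~\ref{T3}. If $K>4/\ell^2$, choose a small ball $\omega\subset\Omega$ such that $d_\Omega(x_1,\omega)>2/\sqrt K$ for some $x_1\in\Ob$. Blow-up solutions exist by \eqref{Y}, and none of them blows up at $x_1$.

Now let $\omega=\Omega$ and $K>\pi^2/\ell^2$. Choose $B(x_0,3r)\subset\Omega$ and $x_1\in\Ob$ with $d_\Omega(x_0,x_1)>\pi/\sqrt K+3r$. Take $u_0=M\chi$, where $\chi\in C_c(B(x_0,2r))$, $0\le\chi\le1$ and $\chi=1$ on $B(x_0,r)$. By \eqref{Y}, $T\to0$ as $M\to\infty$. For large $M$, Lemma~\ref{kaplan} with $t_1=0$ and $D=B(x_0,\sqrt T)$ gives $\|w(0)\|_\infty\le e^{\lambda_N/m}$. By Proposition~\ref{bound}, $z<L$ on $[0,T)\times\Omega$, with $L$ independent of $M$. Proposition~\ref{nondeg} with $t_0=0$ then shows that $S\subset B(x_0,3r)$ for large $M$. By Theorem~\ref{T3}(ii), $x_1\notin B(u_0)$.
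\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Clearly $S\subset B(u_0)$. Let $x_0\in\Ob\setminus S$. Since $\beta<1$, \eqref{offS} provides $\mu\in(0,1)$, $r>0$ and $t_0<T$ such that
\[
v=\log(a+u)\le\mu V\quad\text{in }[t_0,T)\times\bigl(\Ob\cap\overline B(x_0,r)\bigr).
\]
Fix $\nu\in(\mu,1)$ and an integer $j\ge2/(1-\beta)$. The function $\chi=(1-|x-x_0|^2/r^2)^j$ satisfies $|\nabla\chi|^2\le C\chi^{1+\beta}$ in $B(x_0,r)$. For $\eps\in(0,1)$, set
\[
h=\tau+\eps\chi,\qquad\bar v=\nu\Bigl(\frac\beta{Kh}\Bigr)^\beta.
\]
Using $h\ge\eps\chi$, we obtain
\[
\bar v_t-K\bar v^p=\beta(1-\nu^{p-1})\frac{\bar v}h,\qquad
\Delta\bar v\le C\eps\,\frac{\bar v}h,\qquad
|\nabla\bar v|^2\le C\eps^{1-\beta}\,\frac{\bar v}h.
\]
So, for small $\eps$, the function $e^{\bar v}$ is a supersolution of \eqref{eqU}, and $\bar v\ge\mu V(t_0)$ for $t\ge t_0$. In particular $\bar v\ge v$ at $t=t_0$ and on $\partial\Omega$. On $\partial B(x_0,r)$ we have $\bar v=\nu V\ge v$. By comparison, $v\le\bar v$, which is bounded near $(T,x_0)$.
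\end{proof}

\section{Proof of the blow-up controllability result}

We follow the strategy of \cite[Remark~4.2]{LBS}. We use \cite[Theorem~4(i)]{LBS}, by which the existence time for \eqref{eq} is a continuous function, with values in $(0,\infty]$, of the nonnegative initial datum in $L^\infty(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{T6}]
Let $T^*(\phi)$ be the existence time for \eqref{eq} with datum $\phi\ge0$, with $p=a=2$, $K=4\rho^{-2}$, and with $B(x_0,\eps)$ in place of $\omega$.

\smallskip
{\bf Step 1.} {\it The constant control.} The state produced by $h=\mu$ is
\[
U_\mu(t)=e^{t\Delta}u_0+\mu\int_0^te^{s\Delta}1_\omega\,ds.
\]
On $[T/2,T]$, the first term is at least $-C\delta$, and the integral is at least $c\delta$ by \eqref{kernel}. Hence there is $\mu_0>0$ such that $U_\mu\ge c(\mu-\mu_0)\delta$ on this interval for all $\mu\ge\mu_0$. Since $U_{\mu_0}$ is bounded, we can fix $T_1\in(T/2,T)$ such that $T^*(U_{\mu_0}(T_1))>T-T_1$.

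\smallskip
{\bf Step 2.} {\it The feedback.} By \eqref{Y}, $T^*(U_\mu(T_1))\to0$ as $\mu\to\infty$. By continuity, $T^*(U_\mu(T_1))=T-T_1$ for some $\mu>\mu_0$. The corresponding controlled solution blows up at time $T$, and its core is a nonempty subset of $B(x_0,\eps)$. Since $2/\sqrt K=\rho$, both inclusions follow from Theorem~\ref{T3}(iii).
\end{proof}

\end{document}
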